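\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short existence proof for a Keller--Segel system]{A short existence proof for a multispecies \\ Keller--Segel system with volume filling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Geltner, J\"ungel, and Zhang on global weak solutions to a multispecies cross-diffusion Keller--Segel system with volume filling. The volume fractions are approximated by ordinary differential equations in logarithmic variables, and a single limit is taken. All bounds come from the Boltzmann entropy and the energy estimate for the linear heat equation. The proof needs no coupled entropy, no estimate of the diffusion matrix, no time discretization, and no higher-order regularization. It applies to arbitrary bounded open sets and to all positive diffusion exponents.
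\end{abstract}

\maketitle


\section{Introduction}

Cell mixtures that fill the available space and follow chemical signals lead to degenerate parabolic systems in which each flux depends on the gradients of all components. Geltner, J\"ungel, and Zhang \cite{GJZ26b} derived such a system as a model for the growth of vascular-like structures. Their first main result, the existence of global weak solutions, is proved by an extension of the boundedness-by-entropy method. In this note, we give a more elementary proof of that result.

\subsection{Model equations}

The unknowns are the volume fractions $u=(u_0,\ldots,u_n)$, with values in the simplex
\begin{align*}
  \Sigma = \bigg\{u\in[0,1]^{n+1}:\sum_{i=0}^n u_i=1\bigg\},
\end{align*}
and the signal concentrations $c=(c_1,\ldots,c_g)$. In $\Omega_T=\Omega\times(0,T)$, they solve
\begin{align}
  \pa_t u_i &= \diver F_i, \quad F_i = J_i-u_i\sum_{k=0}^n J_k, \quad
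  J_i = \alpha_iu_i^{m_i-1}\na u_i + u_i\sum_{j=1}^g\chi_{ij}\na c_j,
  \label{1.u} \\
  \pa_t c_j &= D_j\Delta c_j - \lambda_jc_j + \sum_{k=0}^n b_{jk}u_k,
  \label{1.c}
\end{align}
subject to
\begin{align}\label{1.bic}
  u(0)=u^0,\quad c(0)=c^0\quad\mbox{in }\Omega, \qquad
  F_i\cdot\nu = \na c_j\cdot\nu = 0\quad\mbox{on }\pa\Omega\times(0,T).
\end{align}
Throughout, $i$ and $k$ range over $0,\ldots,n$ and $j$ over $1,\ldots,g$, unless stated otherwise. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, also for vector-valued functions.

\subsection{Entropy structure}

Let $h(u)=\sum_i u_i\log u_i$, which is convex and bounded on $\Sigma$. Smooth positive solutions satisfy
\begin{align}\label{1.ei}
  \frac{d}{dt}\int_\Omega h(u)dx
  + \sum_i\frac{4\alpha_i}{m_i^2}\|\na u_i^{m_i/2}\|^2
  = -\sum_{i,j}\chi_{ij}(\na u_i,\na c_j)
  = \sum_{i,j}\chi_{ij}(u_i,\Delta c_j).
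\end{align}
If $m_i>2$, the dissipation is too weak to absorb $(\na u_i,\na c_j)$ by Young's inequality. In \cite{GJZ26b}, this term is canceled by adding $-\sum_{i,j}\chi_{ij}u_ic_j/D_j$ to the entropy, and convexity is restored by adding $K|c|^2/2$ with large $K$. The whole system must then be written in the entropy variables of this coupled functional, which are no longer explicitly invertible.

We use the last expression in \eqref{1.ei} instead. Since $0\le u_k\le 1$ and $c_j^0\in H^1(\Omega)$, the linear equation \eqref{1.c} bounds $\Delta c_j$ in $L^2(\Omega_T)$, whatever the volume fractions are. Thus the right-hand side of \eqref{1.ei} is controlled in advance, and $c$ can be left out of the entropy.

\subsection{State of the art}

The only existence proof for \eqref{1.u}--\eqref{1.bic} that we know of is that of \cite[Sections 2--3]{GJZ26b}. It inverts the derivative of the coupled entropy by a contraction argument and proves two positive definiteness lemmas for the full and the reduced system. An implicit Euler scheme with a higher-order regularization is then solved by the fixed-point lemma of \cite{Jue15}. The limit relies on the nonlinear Aubin--Lions lemma of \cite{CJL14}, and a second limit removes a regularization of the initial data. None of these steps is needed here. Volume-filling models with a single equation for the cells are treated in \cite{GJZ26a,Shi26}, where $0\le u\le 1$ follows from scalar comparison arguments.

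Our ingredients have precedents. Enforcing pointwise bounds through entropy variables is the idea of \cite{BDPS10,Jue15}. Galerkin methods in these variables were studied by Egger \cite{Egg19}, and a space--time version yields an existence proof for nondegenerate systems in \cite{BPS22}. Our regularization $\pa_t(u+\eps w)$ is a zeroth-order form of the one of Braukhoff, Huber, and J\"ungel \cite{BHJ24}, and the delay in the source term is Tonelli's classical device. The Boltzmann entropy is used in \cite[Sections 4--6]{GJZ26b} for $m_i\le 2$. The $L^2$ bound for $\Delta c$ is a standard tool in chemotaxis; see, e.g., \cite{Shi26}. Lemma \ref{lem.comp} is a variant of compactness criteria in \cite{LaMu87,RaTe01,RoSa03}, and we prove it in full. Our contribution is to combine these ideas so that the coupled entropy structure becomes unnecessary.

\subsection{Main result}

Our assumptions are as follows.
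\begin{itemize}
\item[(H1)] Domain: $\Omega\subset\R^d$ ($d\ge 1$) is open and bounded, and $T>0$.
\item[(H2)] Initial data: $u^0:\Omega\to\Sigma$ is measurable, $c_j^0\in H^1(\Omega)$, and $c_j^0\ge 0$.
\item[(H3)] Parameters: $\alpha_0\ge 0$ and $\alpha_1,\ldots,\alpha_n>0$; $m_i,D_j,\lambda_j>0$; $b_{jk}\ge 0$; $\chi_{ij}\in\R$.
\end{itemize}
As in \cite{GJZ26b}, the flux $F_i=F_i(u,c)$ is defined by \eqref{1.u}, with $J_i$ read as
\begin{align}\label{1.J}
  J_i = \frac{2}{m_i}u_i^{m_i/2}\na(\alpha_iu_i^{m_i/2})
  + u_i\sum_j\chi_{ij}\na c_j.
\end{align}
We set $X=C^0([0,T];H^1(\Omega))\cap H^1(0,T;L^2(\Omega))$.

\begin{theorem}[Existence of solutions]\label{thm.ex}
Under (H1)--(H3), there exist $u:\Omega_T\to\Sigma$ and $c:\Omega_T\to[0,\infty)^g$ with
\begin{align*}
  \alpha_iu_i^{m_i/2}\in L^2(0,T;H^1(\Omega)), \quad
  \pa_tu_i\in L^2(0,T;H^1(\Omega)'), \quad c_j\in X,
\end{align*}
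such that $c(0)=c^0$ and, for all $\phi\in H^1(\Omega)$,
\begin{align}
  (u_i(t),\phi) + \int_0^t(F_i(u,c),\na\phi)ds &= (u_i^0,\phi)
  &&\mbox{for all }t\in[0,T], \label{1.weaku} \\
  (\pa_tc_j,\phi) + D_j(\na c_j,\na\phi) + \lambda_j(c_j,\phi)
  &= \sum_k b_{jk}(u_k,\phi) &&\mbox{for a.e.\ }t\in(0,T). \label{1.weakc}
\end{align}
\end{theorem}

This contains \cite[Theorem 1]{GJZ26b}. There, it is assumed in addition that $m_i\ge 1$ and $c_j^0\le 1$, and the time derivatives are asserted to lie in $L^2(0,T;H^\kappa(\Omega)')$ for integers $\kappa>d/2$, which follows from $H^\kappa(\Omega)\hookrightarrow H^1(\Omega)$. We do not reprove the other three theorems of \cite{GJZ26b}, but Remark \ref{rem.ei} shows that our solution satisfies the entropy inequality on which they rest.

Section \ref{sec.ent} contains the two facts behind \eqref{1.ei}, and Theorem \ref{thm.ex} is proved in Section \ref{sec.ex}.


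\section{Entropy structure}\label{sec.ent}

We parametrize the volume fractions by the map $S:\R^{n+1}\to\Sigma$,
\begin{align*}
  S_i(w) = \frac{e^{w_i}}{\sum_k e^{w_k}}, \qquad
  \frac{\pa S_i}{\pa w_k} = S_i(\delta_{ik}-S_k).
\end{align*}
It never has to be inverted. Its Jacobian $S'$ is bounded and symmetric. It is also positive semidefinite, since $z^TS'z=\sum_iS_iz_i^2-(\sum_iS_iz_i)^2\ge 0$ by Jensen's inequality.

\begin{lemma}[Entropy identities]\label{lem.ent}
Let $w_i,c_j\in H^1(\Omega)$, $u=S(w)$, and $\xi_i=\na w_i-\sum_ku_k\na w_k$. Then $u_i^p\in H^1(\Omega)$ for all $p>0$, and
\begin{align}
  J_i &= \alpha_iu_i^{m_i}\xi_i + u_i\sum_j\chi_{ij}\na c_j, \label{2.J} \\
  \sum_iF_i\cdot\na w_i &= \sum_i\frac{4\alpha_i}{m_i^2}|\na u_i^{m_i/2}|^2
  + \sum_{i,j}\chi_{ij}\na u_i\cdot\na c_j. \label{2.F}
\end{align}
If $w$ depends differentiably on $t$, then $\sum_iw_i\pa_tu_i=\pa_th(u)$.
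\end{lemma}

\begin{proof}
The function $S_i^p$ is smooth and has bounded first derivatives. By the chain rule, $u_i^p\in H^1(\Omega)$ and $\na u_i^p=pu_i^p\xi_i$, which gives \eqref{2.J}. Exchanging the order of summation shows that $\sum_iF_i\cdot\na w_i=\sum_iJ_i\cdot\xi_i$, and inserting \eqref{2.J} yields \eqref{2.F}. The last claim holds because $w_i-\log u_i$ does not depend on $i$ and $\sum_i\pa_tu_i=0$.
\end{proof}

For the signals, we need only the standard $L^2$ theory of the heat equation.

\begin{lemma}[Heat equation]\label{lem.heat}
Let $D,\lambda>0$, $v^0\in H^1(\Omega)$, and $f\in L^2(\Omega_T)$. There is a unique $v\in X$ with $v(0)=v^0$ such that, for a.e.\ $t$,
\begin{align}\label{2.heat}
  (\pa_tv,\phi) + D(\na v,\na\phi) + \lambda(v,\phi) = (f,\phi)
  \quad\mbox{for all }\phi\in H^1(\Omega).
\end{align}
It satisfies $\|v\|_X\le C(\|v^0\|_{H^1(\Omega)}+\|f\|_{L^2(\Omega_T)})$. If $v^0\ge 0$ and $f\ge 0$, then $v\ge 0$.
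\end{lemma}

\begin{proof}
The functional $E(v)=\frac12(D\|\na v\|^2+\lambda\|v\|^2)$, extended by $+\infty$ outside $H^1(\Omega)$, is convex and lower semicontinuous on $L^2(\Omega)$, without any condition on $\pa\Omega$. By \cite[Th\'eor\`emes 3.4 and 3.6]{Bre73}, its forced gradient flow \eqref{2.heat} has a unique solution $v\in H^1(0,T;L^2(\Omega))$, and $E(v)$ is absolutely continuous on $[0,T]$ with $\|\pa_tv\|^2+dE(v)/dt=(f,\pa_tv)$. This gives the estimate and the continuity in $H^1(\Omega)$. The sign follows from the test function $\min\{v,0\}$.
\end{proof}

In particular, $\Delta v=(\pa_tv+\lambda v-f)/D$ lies in $L^2(\Omega_T)$, and \eqref{2.heat} says that
\begin{align}\label{2.ibp}
  (\na\phi,\na v) = -(\phi,\Delta v)\quad\mbox{for all }\phi\in H^1(\Omega).
\end{align}


\section{Proof of the existence theorem}\label{sec.ex}

Let $\eps\in\{1,1/2,1/3,\ldots\}$. Choose $z_i^\eps\in H^1(\Omega)$ with $\|z_i^\eps-\log(u_i^0+\eps)\|\le\eps$. The map $S$ is Lipschitz continuous and sends $(\log(u_i^0+\eps))_i$ to $((u_i^0+\eps)/(1+(n+1)\eps))_i$. Moreover, $\|z^\eps\|\le C(1+|\log\eps|)$. Hence, as $\eps\to 0$,
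\begin{align}\label{3.init}
  S(z^\eps)\to u^0\quad\mbox{in }L^2(\Omega), \qquad \eps\|z^\eps\|^2\to 0.
\end{align}
Fix a dense sequence $(e_\ell)$ in $H^1(\Omega)$, and let $V_\eps$ be the span of $z_0^\eps,\ldots,z_n^\eps$ and $e_1,\ldots,e_{1/\eps}$.

We look for $w^\eps\in C^1([0,T];V_\eps^{n+1})$ with $w^\eps(0)=z^\eps$ such that $u^\eps=S(w^\eps)$ solves
\begin{align}\label{3.approx}
  \big(\pa_t(u_i^\eps+\eps w_i^\eps),\phi\big)
  + \big(F_i(u^\eps,c^\eps),\na\phi\big) = 0
  \quad\mbox{for all }\phi\in V_\eps.
\end{align}
Here, $c_j^\eps\in X$ is the exact solution from Lemma \ref{lem.heat} with coefficients $D_j,\lambda_j$, initial value $c_j^0$, and the delayed source
\begin{align*}
  f_j^\eps(t) = \sum_kb_{jk}u_k^\eps(t-\eps), \quad
  \mbox{where }u^\eps(t):=0\mbox{ for }t<0.
\end{align*}
By construction, $u^\eps(x,t)\in\Sigma$ for $t\ge 0$.

\begin{lemma}[Approximate solutions]\label{lem.approx}
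Problem \eqref{3.approx} has a solution on $[0,T]$.
\end{lemma}

\begin{proof}
Suppose that $w^\eps$ is known on $[0,t_0]$ for some $0\le t_0<T$. Because of the delay, $c^\eps$ is then determined up to the time $t_1=\min\{t_0+\eps,T\}$. Let $y$ be the coordinate vector of $w\in V_\eps^{n+1}$ in an $L^2$-orthonormal basis. On $[t_0,t_1]$, problem \eqref{3.approx} is an ordinary differential equation
\begin{align*}
  M(y)y' = R(t,y),
\end{align*}
where $M(y)$ is the matrix of the bilinear form $(S'(w)\psi+\eps\psi,\phi)$, so that $M(y)\ge\eps I$. By \eqref{2.J}, the flux is linear in $(\na w,\na c^\eps)$, with coefficients that are bounded continuous functions of $w$. Since $c_j^\eps$ is continuous in time with values in $H^1(\Omega)$, it follows that $|R(t,y)|\le C_\eps(1+|y|)$ and, by dominated convergence, that $M$ and $R$ are continuous. Thus $M^{-1}R$ is continuous and grows at most linearly, and Peano's theorem extends $w^\eps$ to $[0,t_1]$. Starting from $t_0=0$, we reach $T$ in finitely many steps.
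\end{proof}

\begin{lemma}[Uniform bounds]\label{lem.est}
There is a constant $C$, independent of $\eps$, such that
\begin{align*}
  \eps\sup_{0\le t\le T}\|w^\eps(t)\|^2
  + \|\alpha_i(u_i^\eps)^{m_i/2}\|_{L^2(0,T;H^1(\Omega))}
  + \|F_i(u^\eps,c^\eps)\|_{L^2(\Omega_T)} \le C.
\end{align*}
\end{lemma}

\begin{proof}
We have $0\le f_j^\eps\le\sum_kb_{jk}$. By Lemma \ref{lem.heat}, $c_j^\eps$ is bounded in $X$, and so $\Delta c_j^\eps$ is bounded in $L^2(\Omega_T)$. Take $\phi=w_i^\eps(t)$ in \eqref{3.approx}, sum over $i$, and integrate in time. Lemma \ref{lem.ent} and \eqref{2.ibp} with $\phi=u_i^\eps(t)\in H^1(\Omega)$ give
\begin{align}\label{3.ei}
  \int_\Omega h(u^\eps(t))dx &+ \frac{\eps}{2}\|w^\eps(t)\|^2
  + \sum_i\frac{4\alpha_i}{m_i^2}\int_0^t\|\na(u_i^\eps)^{m_i/2}\|^2ds \\
  &= \int_\Omega h(S(z^\eps))dx + \frac{\eps}{2}\|z^\eps\|^2
  + \sum_{i,j}\chi_{ij}\int_0^t(u_i^\eps,\Delta c_j^\eps)ds. \nonumber
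\end{align}
(The time derivatives can be taken out of the integrals, since $|w^\eps|$ and $|\pa_tw^\eps|$ are dominated by a time-independent function in $L^2(\Omega)$.) As $h$ and $u^\eps$ are bounded, \eqref{3.ei} and \eqref{3.init} yield the first two bounds. The third follows from \eqref{1.J}.
\end{proof}

Strong convergence will come from the following observation.

\begin{lemma}[Compactness]\label{lem.comp}
Let $p>0$, and let $v_N,v:[0,T]\to L^2(\Omega)$ be measurable with $0\le v_N,v\le 1$. If $v_N(t)\rightharpoonup v(t)$ weakly in $L^2(\Omega)$ for every $t$ and $(v_N^p)$ is bounded in $L^2(0,T;H^1(\Omega))$, then $v_N\to v$ strongly in $L^2(\Omega_T)$.
\end{lemma}

\begin{proof}
Set $a_N(t)=\|v_N(t)-v(t)\|^2\le|\Omega|$ and $\gamma_N(t)=1+\|\na v_N(t)^p\|$. We claim that $a_N(t)/\gamma_N(t)\to 0$ at every $t$ where all $\gamma_N(t)$ are finite. Otherwise, $a_N(t)\ge\delta\gamma_N(t)\ge\delta$ along a subsequence, for some $\delta>0$. Along this subsequence, $\gamma_N(t)\le|\Omega|/\delta$, so $v_N(t)^p$ is bounded in $H^1(\Omega)$. By Rellich's theorem on countably many balls whose union is $\Omega$, a further subsequence converges a.e.\ in $\Omega$. Then $v_N(t)$ converges a.e.\ and hence in $L^2(\Omega)$, necessarily to its weak limit $v(t)$. This contradicts $a_N(t)\ge\delta$ and proves the claim. By dominated convergence,
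\begin{equation*}
  \int_0^Ta_Ndt \le \|a_N/\gamma_N\|_{L^2(0,T)}\|\gamma_N\|_{L^2(0,T)}\to 0.
  \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ex}]
By Lemma \ref{lem.est}, $\eps w^\eps(t)\to 0$ in $L^2(\Omega)$ for every $t$ and, along a subsequence, $F_i(u^\eps,c^\eps)\rightharpoonup G_i$ weakly in $L^2(\Omega_T)$. We integrate \eqref{3.approx} with $\phi=e_\ell$ over $(0,t)$ and use \eqref{3.init} to find that
\begin{align*}
  (u_i^\eps(t),e_\ell)\to(u_i^0,e_\ell)-\int_0^t(G_i,\na e_\ell)ds
  \quad\mbox{for all }\ell\in\N,\ t\in[0,T].
\end{align*}
The $e_\ell$ are dense in $L^2(\Omega)$, and $u_i^\eps(t)$ is bounded. Thus, for every $t$, $u^\eps(t)$ converges weakly in $L^2(\Omega)$ to some $u(t)$, which takes values in the closed convex set $\Sigma$. By density,
\begin{align}\label{3.G}
  (u_i(t),\phi) + \int_0^t(G_i,\na\phi)ds = (u_i^0,\phi)
  \quad\mbox{for all }\phi\in H^1(\Omega),\ t\in[0,T].
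\end{align}
In particular, $u$ is weakly continuous in time, hence measurable, and $\pa_tu_i\in L^2(0,T;H^1(\Omega)')$.

Lemma \ref{lem.comp} with $p=m_i/2$ shows that $u_i^\eps\to u_i$ strongly in $L^2(\Omega_T)$ for $i\ge 1$, since $\alpha_i>0$ for these indices. The same is then true of $u_0^\eps=1-\sum_{i\ge 1}u_i^\eps$. Passing to a subsequence, we may assume that $u^\eps\to u$ a.e.\ in $\Omega_T$. Translations are continuous in $L^2$, so $f_j^\eps\to\sum_kb_{jk}u_k$ in $L^2(\Omega_T)$. By linearity and Lemma \ref{lem.heat}, $c_j^\eps$ converges in $X$ to the solution $c_j$ of \eqref{1.weakc} with initial value $c_j^0$, and $c_j\ge 0$.

It remains to identify $G_i$. The functions $\alpha_k(u_k^\eps)^{m_k/2}$ are bounded in $L^2(0,T;H^1(\Omega))$ and converge a.e., so they converge weakly in that space to $\alpha_ku_k^{m_k/2}$. By \eqref{1.J}, each term of $F_i(u^\eps,c^\eps)$ is the product of a uniformly bounded factor that converges a.e.\ and a gradient that converges weakly in $L^2(\Omega_T)$. Such a product converges weakly to the product of the limits. Therefore $G_i=F_i(u,c)$, and \eqref{3.G} is \eqref{1.weaku}.
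\end{proof}

\begin{remark}[Entropy inequality]\label{rem.ei}
The right-hand side of \eqref{3.ei} converges by \eqref{3.init} and because $c_j^\eps\to c_j$ in $X$. By weak lower semicontinuity, for every $t\in[0,T]$,
\begin{align*}
  \int_\Omega h(u(t))dx
  + \sum_{i:\,\alpha_i>0}\frac{4\alpha_i}{m_i^2}\int_0^t\|\na u_i^{m_i/2}\|^2ds
  \le \int_\Omega h(u^0)dx + \sum_{i,j}\chi_{ij}\int_0^t(u_i,\Delta c_j)ds.
\end{align*}
If all $m_i\le 2$, then $u_i\in L^2(0,T;H^1(\Omega))$ for $i\ge 1$, and hence also for $i=0$, so that $(u_i,\Delta c_j)=-(\na u_i,\na c_j)$. Adding the time integral of \eqref{1.weakc} with $\phi=Kc_j$, summed over $j$, we obtain the entropy inequality for $h(u)+K|c|^2/2$ that is used in \cite[Sections 4--6]{GJZ26b}.
\end{remark}


\end{document}
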